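\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\def\R{\mathbb{R}}
\def\ee{\mathrm{e}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Existence and uniqueness of the ancient pancake]{A short proof of the existence and uniqueness of the ancient pancake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourni, Langford and Tinaglia proved that a slab in $\R^{n+1}$ is swept out by exactly one compact, convex, $O(n)$-invariant ancient solution of mean curvature flow, up to translations, and they determined its asymptotics. We give a short proof of these results. Existence and the backward asymptotics follow from one pair of explicit barriers. Uniqueness needs no fine asymptotics: when one of two such solutions is pushed slightly across the slab, the difference of their support functions changes sign at most once.
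\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A family $\{\Sigma_t\}_{t\in I}$ of smooth hypersurfaces of $\R^{n+1}$ moves by mean curvature flow when its normal velocity at each point is the mean curvature vector. It is \emph{ancient} when $I$ is unbounded below. We consider solutions whose time slices bound compact convex bodies $K_t$. Such a solution contracts to a point, and for ancient solutions we choose the origin of time so that this happens at $t=0$. We denote by $P(z,t)$ the point of $\Sigma_t$ at which the outward unit normal is $z\in S^n$.

The simplest example is the shrinking sphere, which is singled out by several natural geometric conditions \cite{HuSi15}. In the plane there is just one further example, the Angenent oval \cite{Ang92,DHS}, and it never leaves a strip. In every dimension, Wang \cite{Wa11} showed that a convex ancient solution either sweeps out all of space or stays in a slab, and he produced compact examples of the second kind. Bourni, Langford and Tinaglia \cite{BLT1} then constructed a rotationally symmetric example, now called the \emph{ancient pancake}, described it precisely and proved that it is unique.

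The purpose of this paper is to give a short proof of their two theorems. We take $n\geq 2$, write points of $\R^{n+1}$ as $(x,y)\in\R\times\R^n$, let $O(1)$ act on $x$ and $O(n)$ on $y$, and set $e_1:=(1,0)$.

\begin{theorem}[{\cite[Theorem 1.1]{BLT1}}]\label{thm:existence}
The slab $\Omega:=\{|x|<\frac\pi2\}$ contains a compact, convex, $O(1)\times O(n)$-invariant ancient solution $\{\Sigma_t\}_{t<0}$ which behaves as follows, for every unit vector $\varphi\perp e_1$.
\begin{enumerate}
\item[(1)] As $\mu\to\infty$, the flows $\{\mu\Sigma_{\mu^{-2}t}\}_{t<0}$ tend smoothly to the shrinking sphere $S^n_{\sqrt{-2nt}}$, uniformly on compact time intervals.
\item[(2)] As $s\to-\infty$, the flows $\{\Sigma_{t+s}\}_{t<-s}$ tend locally smoothly to the static pair of hyperplanes $\partial\Omega$.
\item[(3)] As $s\to-\infty$, the flows $\{\Sigma_{t+s}-P(\varphi,s)\}_{t<-s}$ tend locally smoothly to the unit speed Grim hyperplane
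\[
\{(x,y)\in\Omega:\la y,\varphi\ra=\log\cos x-t\}\,.
\]
\end{enumerate}
Furthermore, there is a constant $C\in\R$ such that, as $t\to-\infty$,
\begin{enumerate}
\item[(4)] $\displaystyle\min_{p\in\Sigma_t}|p|=|P(e_1,t)|\geq\tfrac\pi2-O\big(\ee^{-\sqrt{-t}}\big)$ and
\item[(5)] $\displaystyle\max_{p\in\Sigma_t}|p|=|P(\varphi,t)|=-t+(n-1)\log(-t)+C+O\big(|t|^{-\frac14}\big)$.
\end{enumerate}
\end{theorem}

The error terms in (4) and (5) are a little smaller than those stated in \cite{BLT1}, which are $o(|t|^{-k})$ for every $k$ and $o(1)$, respectively.\footnote{In the arXiv version of \cite{BLT1}, the scale factor in (1) is sent to $0$. This is a misprint, as that limit lies in a hyperplane. Note also that, $\varphi$ being the outward normal, the velocity of the Grim hyperplane in (3) is $-\varphi$.}

\begin{theorem}[{\cite[Theorem 1.2]{BLT1}}]\label{thm:uniqueness}
Every compact, convex, $O(n)$-invariant ancient solution of mean curvature flow in $\R^{n+1}$ which is contained in a slab is obtained from the solution of Theorem \ref{thm:existence} by a rigid motion and a parabolic rescaling.
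\end{theorem}

Here the axis of rotation may be any line, and no reflection symmetry is assumed.

The proof in \cite{BLT1} constructs the solution by means of maximum principles for the curvatures and their derivatives. It then identifies the edge of an arbitrary solution through the equality case of the Harnack inequality and an area estimate, and obtains reflection symmetry by Alexandrov's method. Items (4) and (5) come from an iteration of displacement estimates and a refined area estimate, which are repeated on the approximating solutions to show that $C$ is finite. Uniqueness is deduced from (5) by a second reflection argument. A shorter version for curves appears in \cite{BLT3}, and Langford and Rengaswami \cite{LR} extended the method to fully nonlinear flows; both still reach uniqueness through reflection and the asymptotics of the displacement.

We replace these steps by two observations. The first is that rotated Angenent ovals, run at the right speed and with a very slowly varying width, form inner and outer barriers whose distance tends to zero as $t\to-\infty$ (Lemma \ref{lem:barriers}). A solution trapped between them inherits all of the backward asymptotics. The second is that, after one of two solutions is translated by $\varepsilon e_1$, the difference of their support functions can change sign only from negative to positive in the distant past. This persists under the flow. Letting $\varepsilon\to0$ and exchanging the two solutions shows that they are nested, and hence equal. This argument uses neither (4) nor (5), and reflection symmetry comes out of it for free. Apart from the maximum principle, we rely only on Huisken's theorem, the Harnack inequality (without its equality case) and interior estimates, all of which are also used in \cite{BLT1}; they are stated in Section \ref{sec:flow}.

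Several ingredients are borrowed. From \cite{BLT1} we take the use of rotated ovals as initial data, the curvature bound by way of the Harnack inequality, and the final step, that nested solutions with the same extinction time agree. Our translation by $\varepsilon e_1$ is a relative of the off-center reflection used there. Pieces of rotated ovals serve as barriers for the translator equation in \cite{BLT2}, where their mean curvature is computed. The identity \eqref{eq:squash} is from \cite[Section 2]{BLT4}. Lemma \ref{lem:crossing} is the simplest case of Sturm's principle, with its classical proof (see \cite{Ma82,Ang88}, and \cite{AAG} for hypersurfaces of revolution); the idea of exploiting a single crossing between translated solutions goes back to \cite{KPP}.

When $n=1$, the two theorems are covered by the explicit formula for the Angenent oval and \cite{DHS}. Our proofs also work in that case, provided the axis of symmetry is perpendicular to the strip.

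\section{The Angenent oval}\label{sec:oval}

Consider a closed, convex, positively curved curve in the $(x,r)$-plane which is symmetric about the $x$-axis. We parametrize its upper half by the angle $\theta\in[-\frac\pi2,\frac\pi2]$ for which the outward normal is $(\sin\theta,\cos\theta)$. If $\kappa$ is the curvature, then
\begin{equation}\label{eq:tangent}
(x_\theta,r_\theta)=\kappa^{-1}(\cos\theta,-\sin\theta)\,.
\end{equation}
The support function $\sigma=x\sin\theta+r\cos\theta$ therefore satisfies
\begin{equation}\label{eq:support}
\sigma_\theta=x\cos\theta-r\sin\theta\quad\text{and}\quad\Big(\frac{\sigma}{\cos\theta}\Big)_\theta=\frac{x}{\cos^2\theta}\,.
\end{equation}

The Angenent oval at time $-R<0$ is the level set $\{f=R\}$ of the convex function
\[
f(x,r):=\log\cosh r-\log\cos x\,,\qquad|x|<\tfrac\pi2\,.
\]
We denote its support function by $\eta(\theta,R)$.

\begin{lemma}\label{lem:oval}
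On the oval $\{f=R\}$,
\begin{equation}\label{eq:ovalkappa}
\partial_R\eta=\kappa=\frac{\cosh r}{\sqrt{\ee^{2R}-1}}\quad\text{and}\quad\cos\theta=\kappa\tanh r\,.
\end{equation}
The even function $\eta(\cdot,R)$ is non-increasing on $[0,\frac\pi2]$, with
\begin{equation}\label{eq:ovalaxes}
\eta(0,R)=\arccosh\ee^R\quad\text{and}\quad\eta(\tfrac\pi2,R)=\arccos\ee^{-R}\,.
\end{equation}
In particular, $1\leq\eta\leq R+1$ and $0<\partial_R\eta\leq2$ when $R\geq1$.
\end{lemma}
\begin{proof}
We have $Df=(\tan x,\tanh r)=|Df|(\sin\theta,\cos\theta)$. Since $\sec x=\ee^R\sech r$ on the oval,
\[
|Df|^2=\sec^2x-\sech^2r=(\ee^{2R}-1)\sech^2r\,.
\]
The level sets move with normal speed $\partial_R\eta=|Df|^{-1}$, and their curvature is
\[
\kappa=\frac{\sec^2x\tanh^2r+\sech^2r\tan^2x}{|Df|^3}=\frac1{|Df|}\,.
\]
This proves \eqref{eq:ovalkappa}. Where $x,r\geq0$, \eqref{eq:support} gives $\eta_\theta=\kappa(x\tanh r-r\tan x)\leq0$. Setting $x=0$ or $r=0$ in $f=R$ gives \eqref{eq:ovalaxes}. The final bounds follow, because $\cosh r\leq\ee^R$.
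\end{proof}

\section{\texorpdfstring{$O(n)$}{O(n)}-invariance}

By a \emph{body} we mean a compact convex subset of $\R^{n+1}$ bounded by a smooth hypersurface with positive principal curvatures. An $O(n)$-invariant body is obtained by rotating a curve as in Section \ref{sec:oval} about the $x$-axis, with $r=|y|$. Its support function at $z=\sin\theta\,e_1+\cos\theta\,\varphi$ is $\sigma(\theta)$, and we regard invariant functions on $S^n$ as functions of $\theta$ without changing notation. Its mean curvature is
\begin{equation}\label{eq:H}
H=\kappa+(n-1)\lambda\,,\quad\text{where}\quad\lambda:=\frac{\cos\theta}{r}
\end{equation}
is extended by continuity to the poles $\theta=\pm\frac\pi2$.

\subsection{The rotated ovals}
The bodies
\[
E_R:=\{(x,y)\in\Omega:f(x,|y|)\leq R\}
\]
exhaust $\Omega$ as $R\to\infty$. The next lemma says that, on $\partial E_R$, either $\lambda$ is close to $\kappa/R$ or $\lambda$ is very small.

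\begin{lemma}\label{lem:lambda}
If $R\geq1$ and $b>0$, then
\[
\frac{\kappa}{R+2}\leq\lambda\leq\frac{\kappa+\ee^{b-R}}{b}\quad\text{on}\quad\partial E_R\,.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ovalkappa},
\[
\lambda=\frac{\tanh r}{r}\,\kappa=\frac{\sinh r}{r\sqrt{\ee^{2R}-1}}\,.
\]
The lower bound holds since $\tanh r\geq\frac r{1+r}$ and $r\leq R+1$. Where $r\geq b$, the first expression is at most $\kappa/b$. Where $r\leq b$, the second is at most $\ee^{b-R}/b$, since $\frac{\sinh r}r\leq\frac{\sinh b}b\leq\frac{\ee^b}{2b}$ and $\sqrt{\ee^{2R}-1}\geq\frac12\ee^R$.
\end{proof}

\subsection{Convex solutions}\label{sec:flow}
A compact, convex solution has positive principal curvatures after its initial time, by the strong maximum principle \cite{Ha86} (see also \cite{ACGL}). So it bounds a family of bodies, which we also call a solution. In terms of the support function $\sigma:S^n\times I\to\R$, the flow reads
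\[
\partial_t\sigma=-H=-\tr\big(A[\sigma]^{-1}\big)\,,\qquad A[\sigma]:=\nabla^2\sigma+\sigma g>0\,,
\]
where $g$ and $\nabla$ are the metric and connection of $S^n$. We use three standard results.

\smallskip
\noindent\emph{Huisken's theorem} \cite{Hu84}. Each body is the initial value of a unique solution, which consists of bodies and contracts to a point in finite time. If it reaches the origin at time $0$, then it converges after rescaling as in Theorem \ref{thm:existence}\,(1).

\smallskip
\noindent\emph{The Harnack inequality} \cite{Ha95,An94}. On a solution which starts at time $t_0$, the function $\sqrt{t-t_0}\,H(z,t)$ is non-decreasing in $t$ for each $z\in S^n$. On an ancient solution, $H(z,t)$ is therefore non-decreasing in $t$.

\smallskip
\noindent\emph{Compactness.} Consider a sequence of solutions whose time intervals exhaust an open interval $I$, with $H$ uniformly bounded on each compact subinterval. Suppose that, for each $t\in I$, the bodies converge locally in the Hausdorff sense to a convex set with non-empty interior. Then their boundaries converge locally smoothly to a mean curvature flow. This follows from $|\mathrm{II}|\leq H$, the interior derivative estimates of \cite{EcHu91} and the Arzel\`a--Ascoli theorem.

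\smallskip
If $\sigma$ and $\tilde\sigma$ are the support functions of any two smooth families of bodies and $w:=\sigma-\tilde\sigma$, then
\begin{equation}\label{eq:linear}
\tilde H-H=Lw:=a^{ij}(\nabla_i\nabla_jw+wg_{ij})\,,
\end{equation}
where $a:=\int_0^1A[\tilde\sigma+\xi w]^{-2}\,d\xi$ is smooth and positive definite. The maximum principle on $S^n$ thus gives the \emph{comparison principle}: if $-\partial_t\sigma\geq H$ and $-\partial_t\tilde\sigma\leq\tilde H$, then the inequality $\sigma\leq\tilde\sigma$ is preserved. If both families are solutions, then $\partial_tw=Lw$.

\subsection{Crossings}
We say that a function $w$ has a \emph{downcrossing} on an interval $J$ if $w(\theta_1)>0>w(\theta_2)$ for some $\theta_1<\theta_2$ in $J$.

\begin{lemma}\label{lem:crossing}
Let $w$ be the difference of the support functions of two $O(n)$-invariant solutions defined for $t\in[t_0,t_1]$. If $w(\cdot,t_1)$ has a downcrossing on $J=[-\frac\pi2,\frac\pi2]$, then so does $w(\cdot,t_0)$. For $O(1)\times O(n)$-invariant solutions, the same is true with $J=[0,\frac\pi2]$.
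\end{lemma}
\begin{proof}
Set $Q:=J\times[t_0,t_1]$ and fix $c>\max\tr a$. Every component $U$ of $\{w>0\}\cap Q$ meets $\{t=t_0\}$. Otherwise, since $w$ vanishes on the boundary of $U$ in $Q$, the function $\ee^{-ct}w$ would attain a positive maximum over $U$ at a time $t>t_0$. This is a local maximum on $S^n\times[t_0,t_1]$, even if it occurs at an endpoint of $J$. There $cw\leq\partial_tw=Lw\leq(\tr a)w$, which is absurd. The same applies to $\{w<0\}$.

Now let $w(\theta_1,t_1)>0>w(\theta_2,t_1)$ with $\theta_1<\theta_2$. We can join $(\theta_1,t_1)$ to some $(\theta_1',t_0)$ by a path in $Q$ along which $w>0$, and $(\theta_2,t_1)$ to some $(\theta_2',t_0)$ by a path along which $w<0$. Disjoint paths from the top of a rectangle to its bottom arrive in the order in which they leave. Hence $\theta_1'<\theta_2'$.
\end{proof}

\begin{corollary}\label{cor:monotone}
If the support function of an $O(1)\times O(n)$-invariant solution is non-increasing on $[0,\frac\pi2]$ at time $t_0$, then it is so at all later times.
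\end{corollary}
\begin{proof}
Suppose that $\sigma(\theta_1,t_1)<c<\sigma(\theta_2,t_1)$, where $0\leq\theta_1<\theta_2$ and $t_1>t_0$. By symmetry, $c>0$. Compare with the shrinking sphere whose radius at time $t_1$ is $c$. The function $\sqrt{c^2+2n(t_1-t)}-\sigma$ has a downcrossing on $[0,\frac\pi2]$ at time $t_1$ but is non-decreasing in $\theta$ at time $t_0$, contrary to Lemma \ref{lem:crossing}.
\end{proof}

\section{Existence}\label{sec:existence}

For large $\tau:=-t$, set
\[
R_\pm:=\tau+(n-1)\log\tau\pm\tau^{-\frac14}\quad\text{and}\quad\rho:=1-\ee^{-\sqrt\tau}\,.
\]
Our barriers are the bodies
\[
B^-_t:=\rho E_{R_-}\subset B^+_t:=E_{R_+}\,.
\]
The logarithm accounts for the rotational curvature near the edge, and the motion of $\rho$ absorbs it everywhere else.

\begin{lemma}\label{lem:barriers}
There is $T=T(n)$ such that, for $t\leq-T$, the inward normal speed of $\partial B_t^+$ is at most its mean curvature and that of $\partial B^-_t$ is at least its mean curvature.
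\end{lemma}
\begin{proof}
Primes denote derivatives in $\tau$, and the error terms depend only on $\tau$ and $n$. Set $m:=1+\frac{n-1}\tau$ and $b:=R_--\sqrt\tau$. Then
\[
R_\pm'=m\mp\tfrac14\tau^{-\frac54}\,,
\]
while $1+\frac{n-1}{R_++2}$ and $1+\frac{n-1}b$ are both equal to $m+O(\tau^{-\frac32})$.

By \eqref{eq:ovalkappa}, the inward speed of $\partial B^+_t$ is $(m-\frac14\tau^{-\frac54})\kappa$. By Lemma \ref{lem:lambda}, its mean curvature is at least $(m+O(\tau^{-\frac32}))\kappa$. This proves the first claim.

For the second, let $\eta$, $\kappa$ and $\lambda$ refer to $E_{R_-}$. As $\eta\geq1$, the inward speed of $\partial B^-_t$ is
\[
\rho R_-'\kappa+\rho'\eta\geq\Big(m+\tfrac14\tau^{-\frac54}+O(\tau^{-\frac32})\Big)\kappa+\tfrac12\tau^{-\frac12}\ee^{-\sqrt\tau}\,.
\]
By Lemma \ref{lem:lambda}, its mean curvature is
\[
\frac{\kappa+(n-1)\lambda}\rho\leq\Big(m+O(\tau^{-\frac32})\Big)\kappa+O(\tau^{-1})\,\ee^{-\sqrt\tau}\,.
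\]
For large $\tau$, the first bound exceeds the second term by term.
\end{proof}

\begin{theorem}\label{thm:limit}
There is an $O(1)\times O(n)$-invariant ancient solution $\{K_t\}_{t<0}$ in $\Omega$ which contracts to the origin, has support function non-increasing on $[0,\frac\pi2]$, and satisfies
\begin{equation}\label{eq:trapped}
B^-_{t+t_*}\subset K_t\subset B^+_{t+t_*}
\end{equation}
for some $t_*\in\R$ and all sufficiently negative $t$.
\end{theorem}
\begin{proof}
For each large integer $j$, let $K^j_t$ be the solution with $K^j_{-j}=B^-_{-j}$. It retains the symmetries of its initial value. By Lemma \ref{lem:barriers}, the comparison principle and Huisken's theorem, it exists up to time $-T$ and stays between the barriers. In particular $K^j_{-j}\subset K^{j+1}_{-j}$, so that
\[
B^-_t\subset K^j_t\subset K^{j+1}_t\subset B^+_t\quad\text{for}\quad-j\leq t\leq-T\,.
\]
The bodies therefore converge as $j\to\infty$. For $1-j\leq t\leq-T-1$, the Harnack inequality gives
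\[
H^j(z,t)\leq\sqrt2\int_t^{t+1}H^j(z,s)\,ds\leq\sqrt2\,\sigma^j(z,t)\leq\sqrt2\,(R_++1)\,.
\]
By compactness, the limit is a smooth solution on $(-\infty,-T-1)$ lying between the barriers. Continue it until it contracts to a point, at time $t_*$ say. By symmetry, this point is the origin. The support function is monotone by Lemma \ref{lem:oval} and Corollary \ref{cor:monotone}, applied first to $K^j_t$ and then to the continuation of the limit. Finally, translate time by $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $\Sigma_t:=\partial K_t$. Item (1) is Huisken's theorem.

The least and greatest values of $|p|$ on $\Sigma_t$ are those of $\sigma(\cdot,t)$. By monotonicity, these are $h(t):=\sigma(\frac\pi2,t)$ and $\ell(t):=\sigma(0,t)$. By symmetry, $P(e_1,t)=h(t)e_1$ and $P(\varphi,t)=\ell(t)\varphi$. This gives the first equalities in (4) and (5). From \eqref{eq:trapped} and \eqref{eq:ovalaxes}, now with $\tau=-t-t_*$,
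\[
h(t)\geq\rho\arccos\ee^{-R_-}=\tfrac\pi2-O\big(\ee^{-\sqrt{-t}}\big)\,,
\]
which is (4). Next, set $R(t):=-t+(n-1)\log(-t)-t_*$, so that $R_\pm=R(t)+O(|t|^{-\frac14})$. By \eqref{eq:trapped} and the bounds for $\eta$ and $\partial_R\eta$ in Lemma \ref{lem:oval}, the Hausdorff distance from $K_t$ to $E_{R(t)}$ is
\begin{equation}\label{eq:close}
\max_\theta|\sigma(\theta,t)-\eta(\theta,R(t))|=O\big(|t|^{-\frac14}\big)\,.
\end{equation}
Since $\eta(0,R)=R+\log2+O(\ee^{-2R})$, we obtain (5) with $C=\log2-t_*$.

The Harnack inequality bounds $H$ uniformly for $t\leq-1$. By compactness, it therefore suffices to prove (2) and (3) for the enclosed regions in the local Hausdorff sense, and by \eqref{eq:close} we may replace $K_{t+s}$ by $E_{R(t+s)}$. These bodies exhaust $\Omega$, which gives (2). The body $E_{R(t+s)}-\ell(s)\varphi$ consists of the points of $\Omega$ at which
\[
\log\cosh|y+\ell(s)\varphi|-R(t+s)\leq\log\cos x\,.
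\]
As $s\to-\infty$, the left hand side is
\[
\la y,\varphi\ra+\ell(s)-\log2-R(t+s)+o(1)=\la y,\varphi\ra+t+o(1)\,,
\]
locally uniformly in $y$. This gives (3).
\end{proof}

\section{Unique asymptotics}\label{sec:asymptotics}

In this section, $\{K_t\}_{t<0}$ is any compact, convex ancient solution which is $O(n)$-invariant about the $x$-axis and for which $\Omega$ is the smallest enclosing slab. As the bodies are nested, their poles satisfy
\begin{equation}\label{eq:poles}
x(\pm\tfrac\pi2,t)\to\pm\tfrac\pi2\quad\text{as}\quad t\to-\infty\,.
\end{equation}
We again write $\ell(t):=\sigma(0,t)$ for the greatest value of $r$ on $K_t$.

On the Grim Reaper $r=\log\cos x$, one has $\kappa=\cos\theta$ and $x=\theta$. The two lemmas below are the counterparts of these identities, and they are all that we need to know about $K_t$. In \cite{BLT1} the first is deduced from the asymptotics of the edge; here the order is reversed.

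\begin{lemma}\label{lem:speed}
$H(\theta,t)\geq\cos\theta$ for all $\theta$ and all $t<0$.
\end{lemma}
\begin{proof}
By the Harnack inequality, $H(\theta,t)$ decreases to a limit as $t\to-\infty$. Since $\partial_t\sigma=-H$,
\begin{equation}\label{eq:squash}
\lim_{t\to-\infty}H(\theta,t)=\lim_{t\to-\infty}\frac{\sigma(\theta,t)}{-t}\,.
\end{equation}
Because $K_t\subset\Omega$, we have $|\sigma(\theta,t)-\ell(t)\cos\theta|\leq\frac\pi2$. So the limit is $\beta\cos\theta$ for a constant $\beta\geq0$, and $H\geq\beta\cos\theta$. By \eqref{eq:tangent},
\[
\pi\geq\int_{-\frac\pi2}^{\frac\pi2}x_\theta\,d\theta=\int_{-\frac\pi2}^{\frac\pi2}\frac{\cos\theta}\kappa\,d\theta\geq\int_{-\frac\pi2}^{\frac\pi2}\frac{\cos\theta}H\,d\theta\,.
\]
By monotone convergence, the right hand side tends to $\pi/\beta\in(0,\infty]$ as $t\to-\infty$. Hence $\beta\geq1$.
\end{proof}

\begin{lemma}\label{lem:angle}
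$x(\theta,t)\to\theta$ uniformly on $[-\frac\pi2,\frac\pi2]$ as $t\to-\infty$.
\end{lemma}
\begin{proof}
At a fixed time, regard $\theta$ and $r$ as functions of $x$ between the two poles. Then $\theta$ is increasing and, by \eqref{eq:tangent}, \eqref{eq:H} and Lemma \ref{lem:speed},
\[
\frac{d\theta}{dx}=\frac\kappa{\cos\theta}=\frac H{\cos\theta}-\frac{n-1}r\geq1-\frac{n-1}r\,.
\]
Fix $\delta\in(0,1)$. The function $r$ is concave and non-negative, and its maximum is $\ell(t)\geq-t$, by Lemma \ref{lem:speed} with $\theta=0$. For sufficiently negative $t$, \eqref{eq:poles} places both poles within $\frac\delta2$ of $\partial\Omega$, so that $r\geq\frac{\delta}{2\pi}|t|$ wherever $|x|\leq\frac\pi2-\delta$. Decreasing $t$ further, we have $d\theta/dx\geq1-\delta$ except on a set of length at most $2\delta$. Integrating from each pole, we find that at every point of the curve
\begin{align*}
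\tfrac\pi2+\theta&\geq(1-\delta)\left(\tfrac\pi2+x-2\delta\right)\quad\text{and}\\
\tfrac\pi2-\theta&\geq(1-\delta)\left(\tfrac\pi2-x-2\delta\right)\,.
\end{align*}
Thus $|x-\theta|\leq(\pi+2)\delta$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $\{K_t\}_{t<0}$ be the given solution. After a rigid motion, its axis is the $x$-axis. By \eqref{eq:H}, its radius satisfies $-\ell'\geq(n-1)/\ell$, so $\ell(t)\to\infty$ as $t\to-\infty$. The width of $K_t$ in a unit direction $(e',e'')\in\R\times\R^n$ is at least $2\ell(t)|e''|$. The slab must therefore be perpendicular to the axis. After a translation and a parabolic rescaling, we are in the setting of Section \ref{sec:asymptotics}.

So is the solution of Theorem \ref{thm:existence}, which we now denote by $\{\tilde K_t\}_{t<0}$. Set $w:=\sigma-\tilde\sigma$. Given $\varepsilon>0$, the function
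\[
w^\varepsilon:=w+\varepsilon\sin\theta
\]
is the difference of the support functions of the solutions $K_t+\varepsilon e_1$ and $\tilde K_t$. By \eqref{eq:support} and Lemma \ref{lem:angle}, for all sufficiently negative $t$,
\[
\Big(\frac{w^\varepsilon}{\cos\theta}\Big)_\theta=\frac{x(\theta,t)-\tilde x(\theta,t)+\varepsilon}{\cos^2\theta}>0\quad\text{on}\quad\left(-\tfrac\pi2,\tfrac\pi2\right)\,.
\]
At such times $w^\varepsilon$ has no downcrossing on the open interval, nor, by continuity, on the closed one. By Lemma \ref{lem:crossing}, it has none at any time $t<0$. Letting $\varepsilon\to0$, we see that $w(\cdot,t)$ has no downcrossing. Exchanging the two solutions, neither has $-w(\cdot,t)$. Thus, for each $t<0$, the function $w(\cdot,t)$ does not change sign.

Suppose that $w(\cdot,t_0)\not\equiv0$ for some $t_0$. Exchanging the solutions if necessary, $w(\cdot,t_0)\geq0$. Fix $t_1\in(t_0,0)$. The strong maximum principle for $\partial_tw=Lw$ gives $w(\cdot,t_1)>0$, so $\tilde K_{t_1}\subset K_{t_1+\delta}$ for some $\delta\in(0,-t_1)$. By the comparison principle,
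\[
\tilde K_{-\delta}\subset\tilde K_t\subset K_{t+\delta}\quad\text{for}\quad t_1\leq t<-\delta\,.
\]
This is impossible, since $K_{t+\delta}$ contracts to a point as $t\to-\delta$. Hence $w\equiv0$, and the two solutions coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAG} S.~Altschuler, S.~B.~Angenent and Y.~Giga, \emph{Mean curvature flow through singularities for surfaces of rotation}, J. Geom. Anal. \textbf{5} (1995), 293--358.

\bibitem{An94} B.~Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. \textbf{217} (1994), 179--197.

\bibitem{ACGL} B.~Andrews, B.~Chow, C.~Guenther and M.~Langford, \emph{Extrinsic geometric flows}, Graduate Studies in Mathematics \textbf{206}, Amer. Math. Soc., 2020.

\bibitem{Ang88} S.~B.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{Ang92} S.~B.~Angenent, \emph{Shrinking doughnuts}, in Nonlinear diffusion equations and their equilibrium states, 3, Birkh\"auser, 1992, 21--38.

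\bibitem{BLT1} T.~Bourni, M.~Langford and G.~Tinaglia, \emph{Collapsing ancient solutions of mean curvature flow}, J. Differential Geom. \textbf{119} (2021), 187--219; arXiv:1705.06981.

\bibitem{BLT2} T.~Bourni, M.~Langford and G.~Tinaglia, \emph{On the existence of translating solutions of mean curvature flow in slab regions}, Anal. PDE \textbf{13} (2020), 1051--1072; arXiv:1805.05173.

\bibitem{BLT3} T.~Bourni, M.~Langford and G.~Tinaglia, \emph{Convex ancient solutions to curve shortening flow}, Calc. Var. Partial Differential Equations \textbf{59} (2020), no.~133; arXiv:1903.02022.

\bibitem{BLT4} T.~Bourni, M.~Langford and G.~Tinaglia, \emph{Ancient mean curvature flows out of polytopes}, Geom. Topol. \textbf{26} (2022), 1849--1905; arXiv:2006.16338.

\bibitem{DHS} P.~Daskalopoulos, R.~Hamilton and N.~\v Se\v sum, \emph{Classification of compact ancient solutions to the curve shortening flow}, J. Differential Geom. \textbf{84} (2010), 455--464.

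\bibitem{EcHu91} K.~Ecker and G.~Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

\bibitem{Ha86} R.~S.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{Ha95} R.~S.~Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. \textbf{41} (1995), 215--226.

\bibitem{Hu84} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{HuSi15} G.~Huisken and C.~Sinestrari, \emph{Convex ancient solutions of the mean curvature flow}, J. Differential Geom. \textbf{101} (2015), 267--287.

\bibitem{KPP} A.~Kolmogorov, I.~Petrovskii and N.~Piskunov, \emph{\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou S\'er. Internat. A \textbf{1} (1937), 1--25.

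\bibitem{LR} M.~Langford and S.~Rengaswami, \emph{Ancient pancake solutions to fully nonlinear curvature flows}, arXiv:2303.09078.

\bibitem{Ma82} H.~Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 401--441.

\bibitem{Wa11} X.-J.~Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. (2) \textbf{173} (2011), 1185--1239.

\end{thebibliography}

\end{document}
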